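\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\EA}{\operatorname{EA}}
\newcommand{\supt}{\operatorname{supt}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\emb}{\hookrightarrow}
\renewcommand{\epsilon}{\varepsilon}

\title[Mirror words and Thompson's group]
{Mirror words and complexity among the subgroups of Thompson's group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bleak, Brin and Moore proved that Thompson's group $F$ has a family of finitely
generated elementary amenable subgroups on which embeddability is a well-order
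of type $\epsilon_0$, and they computed EA-classes along this chain.
We give a short, self-contained proof of their theorem, including the exact
EA-classes. Our groups are read off from finite words, which are built by
concatenation and by placing one word between another and its mirror image.
A single identity among these words replaces the theory of signatures used in
the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms
of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes that are
powers of $2$. It is not elementary amenable \cite{CFP}, and weak dynamical
hypotheses force a subgroup of $F$ to contain a copy of $F$ \cite{BrinU}.
Brin and Sapir conjectured that the subgroups containing no such copy are all
elementary amenable (see \cite{BBM,BrinEG}). This makes it natural to ask how
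complicated an elementary amenable subgroup of $F$ can be. One measure is its
EA-class, an ordinal which counts the rounds of extensions and directed unions
needed to build it from finite and abelian groups. Another is its position in
the embeddability order.

Bleak, Brin and Moore \cite{BBM} showed that both measures climb to
$\epsilon_0$, the least ordinal $x$ with $\omega^x=x$. Their groups are easy to
describe, but the analysis is long. In this paper we choose the groups
differently, so that most of that analysis is not needed.

\subsection{The results}

We prove the following, which is Theorem 1 of \cite{BBM}.

\begin{thm}\label{main}
There are finitely generated elementary amenable subgroups $G_\xi$ of $F$,
indexed by the ordinals $\xi<\epsilon_0$, with the following properties.
\begin{enumerate}
\item\label{main:succ} $G_0$ is trivial and $G_{\xi+1}\cong G_\xi\times\Z$.
\item\label{main:order} $G_\xi$ embeds into $G_\eta$ exactly when $\xi\le\eta$.
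\item\label{main:class} If $\xi=\omega^{\omega^\alpha\cdot 2^n}$ with
$\alpha<\epsilon_0$ and $n<\omega$, then $G_\xi$ has EA-class
$\omega\cdot\alpha+n+2$ when $\alpha>0$, and $n+1$ when $\alpha=0$.
\end{enumerate}
\end{thm}

\noindent
Thus every ordinal $\alpha+2<\epsilon_0$ is the EA-class of a finitely generated
subgroup of $F$. Beyond elementary ordinal arithmetic, the proof quotes only
Chou's observation that EA-class does not increase on passing to a subgroup or
a quotient.

Two things make the proof short. The first is the construction. We encode a
generating set by a word, and we build words using concatenation and the
operation $C\star B=\overline{B}\,C\,B$, where $\overline{B}$ is the mirror image
of $B$. If a word $S$ begins and ends with the generator $t$, then the conjugates
of the other generators by $1,t,\dots,t^{n-1}$ are encoded by a word $S[n]$.
Writing $C\cdot n$ for $n$ copies of $C$ side by side, one has
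\[
(C\star S)[n]=(C\cdot n)\star S[n]
\]
by inspection. If $C\star S$ is read as the ordinal $C\cdot\omega^S$, the right
side is a sequence increasing to that ordinal. This identity supplies the
embeddings in Theorem \ref{main}, and also the descent on which the inductions
rest.

The second is a lower bound for EA-class that needs only an increasing chain of
groups whose successor step is the wreath product with $\Z$. It spares us any
study of the faithfulness of actions in permutation wreath products.

\subsection{Related results}

The first examples of infinite EA-class in $F$ are due to Brin \cite{BrinEG},
who reached all successor ordinals up to $\omega^2+1$. His group of class
$\omega+2$ was found independently by Navas \cite{Navas}. The only earlier proof
of Theorem \ref{main} known to us is that of \cite{BBM}. It classifies certain
generating sets by integer matrices called signatures. The signatures that come
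from ordinal terms are not closed under the operations that arise from
conjugation, so general signatures must be characterized and reduced to a normal
form. This occupies Sections 4--6 and 8 of \cite{BBM}, and Section
\ref{unfold:sec} below takes its place. Most of our generators are not
``standard'' in the sense of \cite{BBM}. We do not claim that our groups are
isomorphic to theirs, and we do not reprove the other theorems of that paper.

Several ideas are retained from \cite{BBM}: modeling generating sets on Cantor
normal forms, studying the conjugates under the outermost generator, and ruling
out embeddings by means of centralizers. Our words are a notation for certain
dynamical diagrams of Bleak, Brin, Kassabov, Moore and Zaremsky \cite{fast}.
Lemmas \ref{inF} and \ref{pingpong} are cases of their results, which we reprove
for completeness. The slope argument in Lemma \ref{centralizer} is standard (see
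\cite{BS}). The recognition of wreath products from supports and the commutator
argument in Lemma \ref{small} are as in \cite[\S2]{BrinEG}, and tracking the
class of an infinite direct sum adapts property $\Sigma$ of \cite{BBM}. Our lower
bound is in the spirit of the decomposition rank of Wesolek and Williams
\cite{WW}, and the descent in Lemma \ref{descent} is of the kind familiar from
the hydra game of Kirby and Paris \cite{KP}.

\subsection{Organization}

Section \ref{objects:sec} defines the groups. Section \ref{prelim:sec} contains
the ping-pong argument and recalls the EA-class. Section \ref{unfold:sec} treats
the operation $S\mapsto S[n]$, and Section \ref{wreath:sec} relates $\star$ to
wreath products. Parts (\ref{main:order}) and (\ref{main:class}) of Theorem
\ref{main} are proved in Sections \ref{emb:sec} and \ref{EA:sec}.

\section{The objects of study}\label{objects:sec}

Homeomorphisms are increasing and act on the right, and $f^g=g^{-1}fg$. The
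\emph{support} $\supt(f)$ is the set of points moved by $f$, and its components
are the \emph{orbitals} of $f$. We write $G\emb H$ if $G$ embeds into $H$.

\subsection{Diagrams and their groups}

\begin{defn}
Consider a finite word in which every letter that occurs does so at least twice.
An \emph{arc} of the letter $f$ is a pair $(i,j)$, with $i<j$, of positions of
successive occurrences of $f$. A \emph{diagram} is such a word together with a
direction, left or right, for each arc.
\end{defn}

Diagrams that differ by a renaming of letters are identified. We write
$A'\subseteq A$ if $A'$ is obtained from $A$ by deleting all occurrences of some
letters.

\begin{defn}
A \emph{realization} of a diagram $A$ of length $m$ consists of real numbers
\[
l_1<p_1<r_1<l_2<p_2<r_2<\dots<l_m<p_m<r_m
\]
and, for each letter $f$, a homeomorphism of $\R$, also called $f$, such that:
\begin{itemize}
\item the orbitals of $f$ are the intervals $(p_i,p_j)$ with $(i,j)$ an arc of
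$f$;
\item $r_if=l_j$ if this arc points right, and $l_jf=r_i$ if it points left.
\end{itemize}
The group generated by these homeomorphisms is denoted $\gen{A}$.
\end{defn}

Lemmas \ref{inF} and \ref{pingpong} will show that $\gen A$ is independent of the
realization and embeds into $F$. A realization of $A$ restricts to a realization
of any $A'\subseteq A$, so $A'\subseteq A$ implies $\gen{A'}\emb\gen A$.

\subsection{Arithmetic on diagrams}

Let $\zero$ be the empty diagram, and let $\one$ be the word $aa$ with its arc
pointing right. Thus $\gen\zero$ is trivial and $\gen\one\cong\Z$. Before
combining diagrams we always rename their letters so that none is shared.

The \emph{sum} $A+B$ is the concatenation of $A$ and $B$, and $A\cdot n$ is the
sum of $n$ copies of $A$. The summands are realized on disjoint intervals, so
\begin{equation}\label{sum}
\gen{A+B}\cong\gen A\times\gen B.
\end{equation}
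The \emph{mirror image} $\overline B$ is obtained by writing $B$ backwards and
exchanging the directions left and right.

\begin{defn}
The diagram $C\star B$ has the word $\overline B\,C\,B$, where $\overline B$ and
$B$ use the same letters. The arcs within $\overline B$, $C$ and $B$ keep the
directions they have in those diagrams. Each letter of $B$ has one further arc,
from its last occurrence in $\overline B$ to its first in $B$, and this arc
points right.
\end{defn}

Directly from the definition,
\begin{equation}\label{assoc}
C\star\zero=C,\qquad C\star(A+B)=(C\star A)\star B,
\end{equation}
and $C'\star B'\subseteq C\star B$ whenever $C'\subseteq C$ and $B'\subseteq B$.

\begin{defn}
\emph{Blocks} and their \emph{heights} are defined recursively. The diagram
$\one$ is a block, with $h(\one)=0$. If $R$ is a block and $C$ is a nonempty sum
of blocks, then $C\star R$ is a block, with
\[
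h(C\star R)=h(C)+\omega^{h(R)}.
\]
Here the height of a nonempty sum of blocks is the largest height of a summand.
\end{defn}

Each block begins and ends with the same letter, its \emph{outer letter}.
Heights are well defined because there is only one way to parse a sum of blocks:
the first block ends at the last occurrence of the first letter, and in
$C\star R$ the word $C$ is what lies under the middle arc of the outer letter.
All heights are below $\epsilon_0$. By (\ref{assoc}), if $C$ is a nonempty sum of
blocks and $R_1,\dots,R_k$ are blocks, then $C\star(R_1+\dots+R_k)$ is a block
(or is $C$, if $k=0$), and
\begin{equation}\label{height}
h\big(C\star(R_1+\dots+R_k)\big)=h(C)+\omega^{h(R_1)}+\dots+\omega^{h(R_k)}.
\end{equation}

\subsection{Normal forms}

Every $\xi<\epsilon_0$ has a unique Cantor normal form
$\xi=\omega^{\beta_1}+\dots+\omega^{\beta_k}$, where $k\ge0$ and
$\xi>\beta_1\ge\dots\ge\beta_k$. Define recursively
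\[
D_\xi:=S_{\beta_1}+\dots+S_{\beta_k},\qquad S_\beta:=\one\star D_\beta .
\]
Thus $D_0=\zero$ and $D_{\omega^\beta}=S_\beta$. By (\ref{height}) and induction,
$S_\beta$ is a block of height $\beta$. For example,
\[
S_0=aa,\qquad S_1=bb\,aa\,bb,\qquad S_2=ccbb\,aa\,bbcc,\qquad
S_\omega=ccbbcc\,aa\,ccbbcc.
\]
In $S_\omega$ the arcs of $b$ have directions LRR and those of $c$ have
directions LLRRLRR.

The groups of Theorem \ref{main} are
\[
G_\xi:=\gen{D_\xi}.
\]
They are finitely generated. Since $D_{\xi+1}=D_\xi+\one$, part (\ref{main:succ})
of the theorem follows from (\ref{sum}). We also write
$W_\beta:=G_{\omega^\beta}=\gen{S_\beta}$.

\section{Intermission}\label{prelim:sec}

\subsection{The ping-pong argument}

\begin{lem}\label{inF}
Every diagram has a realization by elements of $F$, extended by the identity
outside $[0,1]$.
\end{lem}

\begin{proof}
Take $p_i=i$, $l_i=i-\frac14$ and $r_i=i+\frac14$. Given an arc $(i,j)$, cut
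$[p_i,r_i]$ into $4(j-i)-1\ge3$ pieces by repeated halving. Stretching each piece
to length $\frac14$ maps $[p_i,r_i]$ onto $[p_i,l_j]$. In the symmetric way,
shrink $[r_i,p_j]$ onto $[l_j,p_j]$. The resulting homeomorphism has the single
orbital $(p_i,p_j)$, since its slopes are first greater than $1$ and then less
than $1$. Invert it if the arc points left, and let each letter be the product of
the maps for its arcs. Finally, rescale the line by a power of $2$ to bring all
supports into $[0,1]$.
\end{proof}

Now fix any realization of a diagram $A$. Each arc $(i,j)$ of a letter $f$ gives
two \emph{bumps}, which agree with $f$ and $f^{-1}$ respectively on $(p_i,p_j)$
and are the identity elsewhere. We name a bump by its arc and the direction in
which it moves points, so that bumps in different realizations can be compared.
The \emph{foot} $\ft(b)$ of such a bump is $[l_j,p_j)$ if $b$ moves points right,
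and $(p_i,r_i)$ if it moves them left. Distinct bumps have disjoint feet, and for
$x\in\supt(b)$,
\begin{equation}\label{feet}
xb\in\ft(b)\iff x\notin\ft(b^{-1}).
\end{equation}
Call the step from $x$ to $xb$ an \emph{advance} if these conditions hold, and a
\emph{retreat} otherwise. By (\ref{feet}), reversing a step changes its kind.

The intervals $(p_i,p_{i+1})$ are the \emph{cells}. The diagram determines which
cell contains a given foot and which cells make up the support of a given bump.
A point of a cell is \emph{free} if it lies in no foot. Every cell contains a
free point, for instance $r_i$.

Let $w$ be a group word in the letters of $A$, and apply its symbols to a point
$x$ one at a time. Each symbol either fixes the current point or moves it by one
of its bumps. The sequence of bumps used is the \emph{itinerary} of $x$ under
$w$.

\begin{lem}\label{pingpong}
For every group word $w$ in the letters of $A$, the following hold.
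\begin{enumerate}
\item\label{pp:free} The itinerary of a free point $x$ under $w$ depends only on
$A$, $w$ and the index of the cell of $x$. If it freely reduces to the empty
word, then $xw=x$. Otherwise $xw$ lies in a foot.
\item\label{pp:faithful} If $w$ moves some point, then it moves a point in the
orbit of a free point.
\item\label{pp:iso} Whether $w$ acts as the identity does not depend on the
realization.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{pp:free}), follow $x$ through $w$, and let $b_1\cdots b_k$ be the free
reduction of the itinerary so far. The current point is $xb_1\cdots b_k$. We
claim inductively that $xb_1\cdots b_i\in\ft(b_i)$ for $1\le i\le k$. Let $b$ be
the next bump used. If $k=0$, the step is an advance because $x$ is free. If
$k>0$, the current point is in $\ft(b_k)$, so the step is a retreat exactly when
$b=b_k^{-1}$. Thus a retreat cancels $b_k$, while an advance appends $b$ and ends
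in $\ft(b)$. This proves the claim. The current cell is therefore determined by
$b_k$, or is the cell of $x$ if $k=0$. It in turn determines which bump, if any,
the next symbol of $w$ uses. This proves (\ref{pp:free}).

In this argument $k$ is the number of advances minus the number of retreats, and
freeness served only to exclude a retreat when $k=0$. Hence, if $z$ is any point
of a cell and retreats at no time outnumber advances as $z$ is followed through
a word, then $z$ has the same itinerary under that word as a free point of its
cell.

For (\ref{pp:faithful}), the support of $w$ is open and nonempty, so it contains
a point $y$ outside the countable union of the orbits of the $p_i$. Follow $y$
through $w$, and split $w$ as $u^{-1}v$ at a moment when the number of advances
minus the number of retreats is least. The point $z=yu^{-1}$ lies in a cell; let
$x$ be a free point of that cell. By the preceding paragraph, $x$ and $z$ have
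the same itinerary $I_u$ under $u$ and the same itinerary $I_v$ under $v$. Since
$zu=y\ne yw=zv$, the word $I_vI_u^{-1}$ is not freely trivial. If $xu=xv$, then
this word would be the itinerary of $x$ under $vu^{-1}$, which fixes $x$,
contrary to (\ref{pp:free}). So $w$ moves $xu$.

By (\ref{pp:faithful}), $w$ acts as the identity exactly when all its conjugates
fix all free points. Hence (\ref{pp:iso}) follows from (\ref{pp:free}).
\end{proof}

\subsection{Elementary amenable groups}

Let $EG_0$ consist of the finite groups and the abelian groups. Let
$EG_{\gamma+1}$ consist of the extensions of one group in $EG_\gamma$ by another
and the directed unions of groups in $EG_\gamma$. At limit ordinals take the
union of the earlier classes. A group $G$ is \emph{elementary amenable} if it
lies in some $EG_\gamma$, and the least such $\gamma$ is its \emph{EA-class}
$\EA(G)$. Each $EG_\gamma$ is closed under subgroups and quotients
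\cite[\S2]{Chou}.

For upper bounds we use the EA-class $c(G)$ of the direct sum of a countably
infinite family of copies of $G$, with $c(G)=\infty$ if this sum is not
elementary amenable. Forming this sum respects subgroups, quotients, extensions
and directed unions. This gives the following.

\begin{lem}\label{cfacts}
We have $\EA(G)\le c(G)$, and $c(G)=0$ if $G$ is abelian. Moreover:
\begin{enumerate}
\item $c$ does not increase on passing from $G$ to a subgroup, a quotient, or a
direct sum of countably many copies of $G$;
\item an extension or a directed union of groups with $c\le\gamma$ has
$c\le\gamma+1$. \qed
\end{enumerate}
\end{lem}

\section{The unfolding operation}\label{unfold:sec}

\begin{defn}
Let $S=t\,U_1\,t\,U_2\cdots t\,U_k\,t$ be a block, where the possibly empty words
$U_j$ do not contain $t$, and let $n\ge1$. For each letter $f\ne t$ take new
letters $f_0,\dots,f_{n-1}$, and let $U_j^{(i)}$ be $U_j$ with each $f$ replaced
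by $f_i$. The \emph{unfolding} $S[n]$ is obtained from $S$ by deleting $t$ and
replacing each $U_j$ by
\[
U_j^{(0)}U_j^{(1)}\cdots U_j^{(n-1)}
\qquad\text{or}\qquad
U_j^{(n-1)}\cdots U_j^{(1)}U_j^{(0)}
\]
according as the $j$th arc of $t$ points right or left. The arcs of $f_i$ have
the same sequence of directions as those of $f$.
\end{defn}

For example, $\one[n]=\zero$, and
\[
S_\omega[2]=b_1b_1b_0b_0\;a_0a_0a_1a_1\;b_0b_0b_1b_1
=(\one\cdot2)\star(\one\cdot2)\supseteq S_2 .
\]

\begin{lem}\label{identity}
If $R$ is a block and $C$ is a nonempty sum of blocks, then
\[
(C\star R)[n]=(C\cdot n)\star R[n].
\]
\end{lem}

\begin{proof}
If $R=t\,U_1\,t\cdots t\,U_k\,t$, then
\[
C\star R=t\,\overline{U_k}\,t\cdots t\,\overline{U_1}\,t\;C\;
t\,U_1\,t\cdots t\,U_k\,t .
\]
The arc of $t$ over $C$ points right, so $C$ unfolds to $C\cdot n$. The arcs of
$t$ over $\overline{U_j}$ and $U_j$ have opposite directions, so these two words
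unfold to mirror images of each other. The unfolded word is therefore
$\overline{R[n]}\,(C\cdot n)\,R[n]$. On both sides of the identity, the arcs of
each $f_i$ have the directions that those of $f$ have in $C\star R$.
\end{proof}

The next two lemmas say that the unfoldings of a block lie strictly below it,
and that for a block in normal form they approach it.

\begin{lem}\label{descent}
If $S$ is a block, then $S[n]$ is a sum of blocks of heights less than $h(S)$.
The sum is empty only if $S=\one$.
\end{lem}

\begin{proof}
We use induction on length. The case $S=\one$ is clear, so let $S=C\star R$. By
induction $R[n]=R_1+\dots+R_k$, where $k\ge0$ and the $R_i$ are blocks with
$h(R_i)<h(R)$. By Lemma \ref{identity} and (\ref{height}), $S[n]$ is a nonempty
sum of blocks, and
\[
h(S[n])=h(C)+\omega^{h(R_1)}+\dots+\omega^{h(R_k)}<h(C)+\omega^{h(R)}=h(S).
\qedhere
\]
\end{proof}

\begin{lem}\label{cofinal}
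If $0<\beta<\epsilon_0$ and $\xi<\omega^\beta$, then there are $n$ and $\eta$
with $\xi\le\eta<\omega^\beta$ and $D_\eta\subseteq S_\beta[n]$.
\end{lem}

\begin{proof}
We use induction on $\beta$. Write $\beta=\gamma+\omega^\delta$ by splitting off
the last term of the Cantor normal form. Then $D_\beta=D_\gamma+S_\delta$, so
$S_\beta=S_\gamma\star S_\delta$ by (\ref{assoc}), and
\[
S_\beta[n]=(S_\gamma\cdot n)\star S_\delta[n].
\]
If $\delta=0$, this is $D_{\omega^\gamma\cdot n}$, and we take
$\eta=\omega^\gamma\cdot n$ with $n$ large.

If $\delta>0$, choose $\zeta<\omega^\delta$ with $\xi\le\omega^{\gamma+\zeta}$.
As $\delta<\beta$, the inductive hypothesis lets us increase $\zeta$, keeping it
below $\omega^\delta$, so that $D_\zeta\subseteq S_\delta[n]$ for some $n$. Every
term in the normal form of $\gamma$ is at least $\omega^\delta$, so
$D_\gamma+D_\zeta=D_{\gamma+\zeta}$. Hence
\[
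S_\beta[n]\supseteq S_\gamma\star D_\zeta=\one\star(D_\gamma+D_\zeta)
=S_{\gamma+\zeta},
\]
and we take $\eta=\omega^{\gamma+\zeta}$.
\end{proof}

We now interpret unfolding in the group.

\begin{prop}\label{kernel}
Fix a realization of a block $S$ with outer letter $t$, and let $N$ be the normal
closure in $\gen S$ of the other letters.
\begin{enumerate}
\item\label{ker:union} Each $\gen{S[n]}$ embeds into $N$, and $N$ is an
increasing union of copies of such groups.
\item\label{ker:stab} $\gen S/N\cong\Z$, and $N$ contains the stabilizer of every
point in the orbit of a free point.
\end{enumerate}
\end{prop}

\begin{proof}
If $(j,j')$ is an arc of $t$, then the intervals $[l_k,r_k]$ with $j<k<j'$ lie in
$(r_j,l_{j'})$. The images of $(r_j,l_{j'})$ under $1,t,\dots,t^{n-1}$ are
disjoint and follow one another in the direction of the arc. So the intervals
$[l_k,r_k]t^i$, for $0\le i<n$ and $k$ a position not occupied by $t$, are
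disjoint and are ordered like the positions of $S[n]$. Together with the points
$p_kt^i$ and the maps $f_i:=f^{t^i}$, they form a realization of $S[n]$. Now $N$
is the increasing union of the groups $\gen{f^{t^i}\mid f\ne t,\ |i|\le n}$, and
conjugation by $t^n$ identifies this group with $\gen{S[2n+1]}$. This proves
(\ref{ker:union}).

Let $x$ be free. By Lemma \ref{pingpong}(\ref{pp:free}), every point in the orbit
of $x$ lies in a cell, and so is moved by $t$. Thus every occurrence of
$t^{\pm1}$ in a word $w$ contributes a bump of $t^{\pm1}$ to the itinerary of
$x$. If $xw=x$, this itinerary is freely trivial, so $t$ has exponent sum zero in
$w$. In particular this applies to all relations. The exponent sum of $t$
therefore defines a homomorphism onto $\Z$. Its kernel is $N$, which contains
the stabilizer of $x$ and all conjugates of that stabilizer.
\end{proof}

\section{Wreath products}\label{wreath:sec}

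\begin{prop}\label{wreath}
If $B$ and $C$ are nonempty diagrams, then
\[
c(\gen{C\star B})\le\max\big(c(\gen C),\,c(\gen{\one\star B})\big)+1 .
\]
Moreover $\gen{C\star\one}$ is the restricted wreath product $\gen C\wr\Z$. In
particular, $W_{\beta+1}\cong W_\beta\wr\Z$.
\end{prop}

\begin{proof}
Realize $C\star B$. The letters of $C$ generate a group $K\cong\gen C$, and those
of $B$ generate a group $H\cong\gen{\zero\star B}\emb\gen{\one\star B}$. Let $i$
and $j$ be the first and last positions of $C$, so that $K$ is supported in
$J=[p_i,p_j]$. In the induced realization of $\zero\star B$, the points of $J$
are free and lie in a single cell. By Lemma \ref{pingpong}(\ref{pp:free}), each
element of $H$ either fixes $J$ pointwise or moves it off itself. Hence any two
$H$-conjugates of $K$ are equal or have disjoint supports. The normal closure of
$K$ is thus a direct sum of countably many copies of $K$, and the quotient by it
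is a quotient of $H$. Lemma \ref{cfacts} gives the inequality.

If $B=\one$, with letter $t$, then $J\subseteq(r_{i-1},r_{i-1}t)$. So the
intervals $Jt^k$, for $k\in\Z$, are disjoint, and $\gen{K,t}\cong K\wr\Z$.
Finally, $S_{\beta+1}=S_\beta\star\one$ by (\ref{assoc}).
\end{proof}

\section{The embeddability relation}\label{emb:sec}

\subsection{The sequence is increasing}

\begin{prop}\label{increasing}
If $\xi\le\eta<\epsilon_0$, then $G_\xi\emb G_\eta$.
\end{prop}

\begin{proof}
We use induction on $\eta$ and may assume $\xi<\eta$. Write
$\eta=\gamma+\omega^\beta$ by splitting off the last term of the normal form, so
that $G_\eta\cong G_\gamma\times W_\beta$. If $\xi\le\gamma$, then
$G_\xi\emb G_\gamma$ by induction. Otherwise $\xi=\gamma+\xi'$ with
$0<\xi'<\omega^\beta$, and $G_\xi\cong G_\gamma\times G_{\xi'}$. Lemma
\ref{cofinal} gives $n$ and $\eta'$ with $\xi'\le\eta'<\omega^\beta$ and
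$D_{\eta'}\subseteq S_\beta[n]$. By induction and Proposition \ref{kernel},
\[
G_{\xi'}\emb G_{\eta'}\emb\gen{S_\beta[n]}\emb W_\beta. \qedhere
\]
\end{proof}

\subsection{The sequence is strictly increasing}

\begin{lem}\label{centralizer}
Let $S\ne\one$ be a block. If a finitely generated subgroup $L$ of $\gen S$
centralizes a nontrivial element of $\gen S$, then $L\emb\gen{S[n]}$ for some
$n$.
\end{lem}

\begin{proof}
Realize $S$ in $F$, and let $N$ be as in Proposition \ref{kernel}. We first show
that if $g\in\gen S$ commutes with some nontrivial $y\in N$, then $g\in N$.

By Lemma \ref{pingpong}(\ref{pp:faithful}), some orbital $(u,v)$ of $y$ contains
a point $x$ in the orbit of a free point. The map $g$ permutes the finitely many
orbitals of $y$ and preserves their order, so it fixes $u$. Let $2^p$ and $2^q$
be the slopes of $g$ and $y$ just to the right of $u$, and note that $q\ne0$.
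Then $g^qy^{-p}$ is the identity just to the right of $u$. Its set of fixed
points is $y$-invariant, so it contains all of $(u,v)$, and in particular $x$.
By Proposition \ref{kernel}(\ref{ker:stab}) we get $g^q\in N$, and hence
$g\in N$.

Now let $z\ne1$ centralize $L$. If $z\in N$, then $L\le N$, and Proposition
\ref{kernel}(\ref{ker:union}) applies since $L$ is finitely generated. If
$z\notin N$, then $L\cap N$ is trivial. So $L\emb\Z\emb\gen{S[1]}$, since $S[1]$
is nonempty.
\end{proof}

If $A$ is a sum of blocks whose heights, listed in nonincreasing order, are
$\beta_1,\dots,\beta_k$, put
$\rho(A):=\omega^{\beta_1}+\dots+\omega^{\beta_k}$. Thus $\rho(D_\xi)=\xi$. Since
Cantor normal forms are compared lexicographically, $\rho$ decreases when a block
is deleted or is replaced by finitely many blocks of smaller height.

\begin{lem}\label{drop}
Let $A$ be a sum of blocks and $K$ a finitely generated group. If
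$K\times\Z\emb\gen A$, then $K\emb\gen{A'}$ for some sum of blocks $A'$ with
$\rho(A')<\rho(A)$.
\end{lem}

\begin{proof}
Write $\gen A=\gen{R_1}\times\dots\times\gen{R_k}\times\Z^m$, where the $R_i$ are
the blocks of $A$ other than $\one$. Regard $K\times\Z$ as a subgroup
$K\times\gen z$ of this product.

Suppose that $z$ has a nontrivial coordinate in some $\gen{R_i}$. By Lemma
\ref{centralizer}, the projection of $K$ to $\gen{R_i}$ embeds into some
$\gen{R_i[n]}$. Let $A'$ be $A$ with $R_i$ replaced by $R_i[n]$. Then
$K\emb\gen{A'}$, because $K$ embeds into the product of its projections, and
$\rho(A')<\rho(A)$ by Lemma \ref{descent}.

Otherwise $z\in\Z^m$, so $z$ lies in an infinite cyclic direct factor $E$ of
$\Z^m$. Every nontrivial subgroup of $E$ meets $\gen z$ nontrivially, so
$K\cap E$ is trivial. Hence $K\emb\gen A/E\cong\gen{A'}$, where $A'$ is $A$ with
one block $\one$ deleted.
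\end{proof}

\begin{prop}\label{strict}
If $A$ is a sum of blocks and $G_\xi\emb\gen A$, then $\xi\le\rho(A)$. In
particular, $G_\xi\emb G_\eta$ implies $\xi\le\eta$.
\end{prop}

\begin{proof}
Take a counterexample with $\eta=\rho(A)$ least. Since $\eta+1\le\xi$,
Proposition \ref{increasing} gives
$G_\eta\times\Z\cong G_{\eta+1}\emb\gen A$. By Lemma \ref{drop},
$G_\eta\emb\gen{A'}$ with $\rho(A')<\eta$. This is a smaller counterexample.
\end{proof}

Propositions \ref{increasing} and \ref{strict} prove part (\ref{main:order}) of
Theorem \ref{main}.

\section{EA-class calculations}\label{EA:sec}

\subsection{Upper bounds}

We abbreviate $c(\gen A)$ to $c(A)$.

\begin{lem}\label{upper0}
If $S$ is a block of height $\alpha$, then
$c(\one\star S)\le\omega\cdot\alpha+2$. If $\alpha=0$, then
$c(\one\star S)\le1$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, then $S=\one$ and
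$\gen{\one\star S}\cong\Z\wr\Z$ is metabelian.

Let $\alpha>0$, so that $\omega\cdot\alpha$ is a limit ordinal. We claim that
$c(A)<\omega\cdot\alpha$ for every nonempty sum of blocks $A$ with
$h(A)<\omega^\alpha$, and we prove this by induction on the length of $A$. The
case $A=\one$ is clear, and a sum of two or more blocks is handled by
(\ref{sum}) and Lemma \ref{cfacts}. If $A$ is a block $C\star R$, then
$h(C)<\omega^\alpha$ and $h(R)<\alpha$. The induction on length gives
$c(C)<\omega\cdot\alpha$, and the induction on $\alpha$ gives
$c(\one\star R)\le\omega\cdot h(R)+2<\omega\cdot\alpha$. Proposition
\ref{wreath} now proves the claim.

The block $\one\star S$ has height $\omega^\alpha$, so by Lemma \ref{descent} the
claim applies to all its unfoldings. By Proposition \ref{kernel},
$\gen{\one\star S}$ is obtained from their groups by one directed union and one
extension with quotient $\Z$. Hence $c(\one\star S)\le\omega\cdot\alpha+2$.
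\end{proof}

\begin{prop}\label{upper}
Let $\delta=\omega^\alpha\cdot2^n<\epsilon_0$. Then
$c(W_\delta)\le\omega\cdot\alpha+n+2$, and $c(W_\delta)\le n+1$ if $\alpha=0$.
Consequently every $G_\xi$ is elementary amenable.
\end{prop}

\begin{proof}
Since $S_{\omega^\alpha}=\one\star S_\alpha$, the case $n=0$ is Lemma
\ref{upper0}. Next, $D_{\delta+\delta}=D_\delta+D_\delta$, so
$S_{\delta+\delta}=S_\delta\star D_\delta$. As $\one\star D_\delta=S_\delta$,
Proposition \ref{wreath} gives $c(W_{\delta+\delta})\le c(W_\delta)+1$, and the
bounds follow by induction on $n$. Finally, $G_\xi\emb W_{\omega^\xi}$ by
Proposition \ref{increasing}.
\end{proof}

\subsection{Lower bounds}

Here we use only that the $W_\beta$ are nontrivial and finitely generated, that
$W_\beta\emb W_\gamma$ for $\beta\le\gamma$, and that
$W_{\beta+1}\cong W_\beta\wr\Z$. A group $L$ \emph{involves} a group $W$ if some
subgroup of $L$ maps homomorphically onto $W$. This relation is transitive.

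\begin{defn}
Let $\delta<\epsilon_0$. A group $Q$ is \emph{$\delta$-small} if the following
holds for every $\beta<\epsilon_0$ and every homomorphism $\phi\colon L\to Q$:
if $L$ involves $W_{\beta+\delta}$, then $\ker\phi$ involves $W_\beta$.
\end{defn}

A $\delta$-small group is $\delta'$-small whenever
$\delta\le\delta'<\epsilon_0$. The group $W_\delta$ is not $\delta$-small, as one
sees by taking $\beta=0$ and $\phi$ the identity. In checking the definition we
may pass to a subgroup of $L$, and so assume that $L$ is finitely generated and
maps onto $W_{\beta+\delta}$.

\begin{lem}\label{small}
The following hold.
\begin{enumerate}
\item\label{sm:base} Finite groups and abelian groups are $1$-small.
\item\label{sm:ext} An extension of one $\delta$-small group by another is
$(\delta+\delta)$-small.
\item\label{sm:union} A directed union of $\delta$-small groups is
$\delta$-small.
\end{enumerate}
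\end{lem}

\begin{proof}
For (\ref{sm:base}), let $L$ map onto $W_{\beta+1}=K\wr\gen t$, where
$K\cong W_\beta$, and let $M$ be the image of $\ker\phi$. Then $W_{\beta+1}/M$ is
finite or abelian, so some $t^k$ with $k\ge1$ is central modulo $M$. Hence $M$
contains $g^{-1}g^{t^k}$ for all $g\in K$. These elements generate a subgroup of
$K\times K^{t^k}$ which projects onto $K$. So $M$, and therefore $\ker\phi$,
involves $W_\beta$.

For (\ref{sm:ext}), let $Q_0$ and $Q/Q_0$ be $\delta$-small, and let $L$ involve
$W_{\beta+\delta+\delta}$. The map $L\to Q/Q_0$ shows that $\phi^{-1}(Q_0)$
involves $W_{\beta+\delta}$. The map $\phi^{-1}(Q_0)\to Q_0$ then shows that
$\ker\phi$ involves $W_\beta$.

For (\ref{sm:union}), the image of a finitely generated $L$ lies in one member of
the union.
\end{proof}

\begin{prop}\label{lower}
Every group in $EG_n$ is $2^n$-small. If $0<\alpha<\epsilon_0$, then every group
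in $EG_{\omega\cdot\alpha+n+1}$ is $(\omega^\alpha\cdot2^n)$-small.
\end{prop}

\begin{proof}
By Lemma \ref{small}, if all groups in $EG_\gamma$ are $\delta$-small, then all
groups in $EG_{\gamma+1}$ are $(\delta\cdot2)$-small. Together with Lemma
\ref{small}(\ref{sm:base}) this gives the first assertion. For the second we use
induction on $\alpha$, and by the same remark it suffices to treat $n=0$. By the
first assertion and the inductive hypothesis, each group in
$EG_{\omega\cdot\alpha}$ is $\delta$-small for some $\delta<\omega^\alpha$. Since
$\delta<\omega^\alpha$ implies $\delta+\delta<\omega^\alpha$, extensions and
directed unions of such groups are $\omega^\alpha$-small.
\end{proof}

Let $\delta=\omega^\alpha\cdot2^n$. As $W_\delta$ is not $\delta$-small,
Proposition \ref{lower} gives $\EA(W_\delta)\ge n+1$ if $\alpha=0$, and
$\EA(W_\delta)\ge\omega\cdot\alpha+n+2$ if $\alpha>0$. These match the upper
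bounds of Proposition \ref{upper}. Since $W_\delta=G_{\omega^\delta}$, this
proves part (\ref{main:class}) and completes the proof of Theorem \ref{main}.

\end{document}
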